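\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\n}{{\vec n}}
\newcommand{\cc}{{\vec c}}
\newcommand{\cp}{{\vec c\,'}}
\newcommand{\ic}{\mathrm{i}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A Szeg\H{o} Theorem for Angelesco Systems]{A Szeg\H{o} Theorem for Hermite-Pad\'e Approximants to Angelesco Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

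\subjclass[2020]{42C05, 41A20, 41A21}

\keywords{Hermite-Pad\'e approximation, multiple orthogonal polynomials, non-Hermitian orthogonality, strong asymptotics, Szeg\H{o} condition}

\begin{abstract}
We study type II Hermite-Pad\'e approximants to Cauchy transforms of complex measures on any number of disjoint intervals. Strong asymptotics is proved as the multi-index $\n$ tends to infinity in an arbitrary way, marginal directions included. The moduli of the measures need only satisfy a continuous version of the Szeg\H{o} condition, and their arguments need only be at distance less than $\pi/2$ from continuous functions. For positive measures our condition is also necessary. The ordinary Szeg\H{o} condition on the equilibrium supports suffices within distance $o(|\n|^{1/2})$ of a non-marginal ray, but not within distance $O(|\n|^{1/2})$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
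\tableofcontents

\section{Introduction}

Let $p\geq2$, let $\Delta_i=[a_i,b_i]$, $i\in\{1,\ldots,p\}$, be intervals with $b_i<a_{i+1}$, and let $\sigma_i$ be a complex Borel measure on $\Delta_i$. The functions
\[
f_i(z):=\int\frac{d\sigma_i(t)}{z-t}
\]
form an \emph{Angelesco system}. A \emph{Hermite-Pad\'e approximant} of multi-index $\n\in\N^p$ is a vector of rational functions $P_\n^{(i)}/Q_\n$, where $Q_\n\not\equiv0$, $\deg Q_\n\leq|\n|:=n_1+\cdots+n_p$, and
\[
R_\n^{(i)}(z):=\big(Q_\n f_i-P_\n^{(i)}\big)(z)=O\big(z^{-n_i-1}\big),\qquad z\to\infty.
\]
Equivalently,
\begin{equation}
\label{ortho}
\int x^lQ_\n(x)\,d\sigma_i(x)=0,\quad 0\leq l<n_i,\qquad\text{and}\qquad R_\n^{(i)}(z)=\int\frac{Q_\n(t)\,d\sigma_i(t)}{z-t}.
\end{equation}
The multi-index is \emph{normal} if every such $Q_\n$ has degree $|\n|$. In that case $Q_\n$ is unique once it is taken monic. For positive measures with infinite supports, all multi-indices are normal and $Q_\n$ has $n_i$ zeros on $\Delta_i$ \cite{Ang19}.

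Put $\Sigma:=\{\cc\in[0,1]^p:c_1+\cdots+c_p=1\}$ and $\Sigma^\circ:=\Sigma\cap(0,1)^p$. A \emph{ray sequence with direction} $\cc\in\Sigma$ is a sequence of multi-indices with $|\n|\to\infty$ and $\n/|\n|\to\cc$. Directions outside of $\Sigma^\circ$ are called \emph{marginal}.

Gonchar and Rakhmanov \cite{GR81} found the $|\n|$-th root asymptotics of $Q_\n$ for positive measures in terms of a vector equilibrium problem. Write $V^\tau(z):=-\int\log|z-t|\,d\tau(t)$ and
\begin{equation}
\label{energy}
W_i^{\vec\tau}:=2V^{\tau_i}+\sum_{j\neq i}V^{\tau_j},\qquad \mathsf E[\vec\tau]:=\sum_i\int W_i^{\vec\tau}d\tau_i.
\end{equation}
Among the vectors of positive measures $\tau_i$ on $\Delta_i$ of masses $c_i$, the energy $\mathsf E$ has a unique minimizer $\vec\omega_\cc$. Its potentials $W_{\cc,i}:=W_i^{\vec\omega_\cc}$ satisfy
\begin{equation}
\label{veq}
W_{\cc,i}=\ell_{\cc,i}:=\min_{\Delta_i}W_{\cc,i}\qquad\text{on}\quad\supp\omega_{\cc,i}.
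\end{equation}
When $c_i>0$, this support is an interval $J_{\cc,i}$. It may be smaller than $\Delta_i$ (the \emph{pushing effect}), and it shrinks to a point as $c_i\to0$. The motion of these intervals with $\cc$ is the main obstacle to a Szeg\H{o} theory for $Q_\n$.

Strong asymptotics was first obtained by Aptekarev \cite{Ap88}, for two positive Szeg\H{o} weights and $\n=(n,n)$. Aptekarev and Lysov \cite{AL10} treated diagonal multi-indices for any $p$ and analytic weights of Jacobi type. Yattselev \cite{Ya16} covered all non-marginal ray sequences for complex analytic weights with Fisher-Hartwig singularities. His theorem has since been extended in two ways.

For $p=2$ and non-vanishing analytic weights, marginal directions were reached by Aptekarev, Denisov, and Yattselev \cite{ADY21}, and error bounds uniform in $\min\{n_1,n_2\}$ were proved in \cite{Ya25}. For any $p$, positive measures, and non-marginal directions, the asymptotics of $Q_\n$ was established in \cite[Theorem~3.4]{ADY24} under a \emph{uniform Szeg\H{o} condition}, which controls the Szeg\H{o} integral under small changes of the interval. It is noted there that the ordinary Szeg\H{o} condition is enough if the supports do not move along the sequence. Marginal directions are deferred in \cite{ADY24} to a later work. As a step toward them, Denisov and Yattselev \cite{DY26} recently studied polynomials orthogonal with respect to positive varying weights whose equilibrium supports move or collapse, under strengthened Szeg\H{o} conditions.

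In this work we prove a single theorem that covers every $p$, every direction, and complex measures of Szeg\H{o} type. It contains the main theorem of \cite{Ya16} and \cite[Theorem~3.4]{ADY24}. We then show that for positive measures its hypotheses are necessary. In particular, the classical Szeg\H{o} condition on the intervals $\Delta_i$ does not yield strong asymptotics in every direction, although it does so close to almost every ray.

\section{Main Results}

For an interval $I=[\alpha,\beta]$, denote its length by $|I|$, its midpoint by $x_I$, and its arcsine distribution by $\omega_I$. Set
\[
w_I(z):=\sqrt{(z-\alpha)(z-\beta)}\sim z,\qquad \phi_I(z):=2\big(z-x_I-w_I(z)\big)/|I|.
\]
Thus $\phi_I$ maps $\overline\C\setminus I$ onto the unit disk and $\phi_I(\infty)=0$. For a complex $\gamma\in L^1(\omega_I)$, let
\[
\mathcal D_I[\gamma](z):=\exp\left\{\frac{w_I(z)}2\int\frac{\gamma(t)\,d\omega_I(t)}{z-t}\right\}.
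\]
The boundary values of this function satisfy $\mathcal D_{I+}\mathcal D_{I-}=e^\gamma$ a.e.\ on $I$. A point $I=\{x\}$ is regarded as a degenerate interval, with $\omega_I=\delta_x$ and $w_I(z)=z-x$. The distance $\mathsf d(I,I')$ is the larger of the distances between corresponding endpoints.

If $c_i=0$, then $W_{\cc,i}$ is strictly convex on $\Delta_i$, and we define $J_{\cc,i}$ to be the point where it is smallest. Let $\mathcal I_1$ consist of the closed subintervals of $\Delta_1$ that contain $a_1$, let $\mathcal I_p$ consist of those of $\Delta_p$ that contain $b_p$, and, for $1<i<p$, let $\mathcal I_i$ consist of all closed subintervals of $\Delta_i$. Degenerate intervals are included.

\begin{proposition}
\label{prop:geom}
The map $\cc\mapsto J_{\cc,i}$ takes $\Sigma$ continuously onto $\mathcal I_i$. It is locally Lipschitz in $\Sigma^\circ$.
\end{proposition}

We use the subscript $\n$ for objects that correspond to $\cc=\n/|\n|$. The geometric factors of the asymptotics are
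\[
\Phi_{\n,i}(z):=\exp\left\{|\n|\int\log(z-t)\,d\omega_{\n,i}(t)\right\},\qquad z\notin J_{\n,i}.
\]

Throughout, $d\sigma_i=e^{\ic\theta_i}d\mu_i$, where $\mu_i$ is a finite positive measure with infinite support and $\theta_i$ is a real Borel function such that
\begin{equation}
\label{phase}
\sup_{\Delta_i}|\theta_i-u_i|<\pi/2\qquad\text{for some continuous function }u_i.
\end{equation}
This permits jumps of any size less than $\pi$. Jumps of size $\pi$ already destroy normality for one measure: no odd index is normal for $\operatorname{sgn}(x)\,dx$ on $[-1,1]$.

The singular part of $\mu_i$ is arbitrary. Its density $\mu_i'$ enters through the quantity
\[
\E_i(I):=|I|\int\log^-\mu_i'\,d\omega_I,\qquad I\subseteq\Delta_i,
\]
where $\log^-x:=\max\{0,-\log x\}$, and $\E_i(I):=0$ when $I$ is a point. For a non-degenerate $I$, the finiteness of $\E_i(I)$ is the \emph{Szeg\H{o} condition} on $I$. It means that
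\[
\gamma_{i,I}:=\log\big(\pi|w_I|\mu_i'\big)+\ic\theta_i,
\]
a logarithm of $d\sigma_i/d\omega_I$, belongs to $L^1(\omega_I)$. The next proposition supplies the Szeg\H{o} functions. For non-marginal directions, they appear in \cite{Ya16} and \cite{ADY24} for the measures considered there.

\begin{proposition}
\label{prop:szego}
Let $\cc\in\Sigma$ and $\E_i(J_{\cc,i})<\infty$ for all $i$. There is a unique collection of functions $\log S_{\cc,i}$, holomorphic in $\overline\C\setminus J_{\cc,i}$ and vanishing at infinity, such that $S_{\cc,i}\equiv1$ when $c_i=0$ and
\[
S_{\cc,i}=\frac{D_i(\infty)}{D_i},\qquad D_i:=\mathcal D_J\Big[\gamma_{i,J}+\sum_{j\neq i}\log S_{\cc,j}\Big],\qquad J=J_{\cc,i},
\]
when $c_i>0$.
\end{proposition}

Propositions~\ref{prop:geom} and~\ref{prop:szego} are proved in Sections~\ref{sec:geom} and~\ref{sec:szego}. To state the main result, put
\[
h_{\n,i}:=\int x^{n_i}Q_\n\,d\sigma_i,\qquad \kappa_{\n,i}:=(-1)^{n_{i+1}+\cdots+n_p}e^{|\n|\ell_{\n,i}}h_{\n,i}.
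\]

\begin{theorem}
\label{thm:main}
Assume \eqref{phase}. Let $\{\n\}$ be a ray sequence with direction $\cc\in\Sigma$, and let $\E_i(J_{\cc,i})<\infty$ for all $i$. Suppose that one of the following holds:
\begin{itemize}
\item[(A)] $\E_i(J_{\n,i})\to\E_i(J_{\cc,i})$ for all $i$, and $\log\mu_i'$ is integrable in a neighborhood of $J_{\cc,i}$ in $\Delta_i$ whenever $c_i=0$;
\item[(B)] $\cc\in\Sigma^\circ$ and $\n=|\n|\cc+o\big(|\n|^{1/2}\big)$.
\end{itemize}
Then, for all large $|\n|$, the multi-index $\n$ is normal, $h_{\n,i}\neq0$, and $Q_\n=\prod_iQ_{\n,i}$, where $Q_{\n,i}$ is monic of degree $n_i$ and
\begin{equation}
\label{asymp}
Q_{\n,i}=[1+o(1)]\,\Phi_{\n,i}S_{\cc,i},\qquad R_\n^{(i)}=[1+o(1)]\,\frac{h_{\n,i}}{\Phi_{\n,i}S_{\cc,i}\,w_{J_{\cc,i}}}
\end{equation}
locally uniformly in $\overline\C\setminus J_{\cc,i}$ and $\overline\C\setminus\Delta_i$, respectively. If $c_i>0$, then
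\begin{equation}
\label{kappa}
\kappa_{\n,i}=[2+o(1)]\exp\int\Big(\gamma_{i,J}+\sum_{j\neq i}\log S_{\cc,j}\Big)d\omega_J
\end{equation}
with $J=J_{\cc,i}$. If $c_i=0$ and $J_{\cc,i}=\{x_*\}$, then \eqref{kappa} holds with $J=J_{\n,i}$, provided that $n_i\to\infty$ and $d\sigma_i=|x-x_*|^s\rho(x)\,dx$ near $x_*$, where $s>-1$ and $\rho$ has finite non-zero one-sided limits at $x_*$.
\end{theorem}

The uniform Szeg\H{o} condition of \cite{ADY24} implies (A) when $\cc\in\Sigma^\circ$. In case (B) the supports may move, and yet nothing is required of $\mu_i$ outside of $J_{\cc,i}$.

To treat all the multi-indices at once, consider the condition
\begin{equation}
\label{U}
\E_i\text{ is finite and continuous on }\mathcal I_i,\qquad i\in\{1,\ldots,p\}.\tag{U}
\end{equation}
By H\"older's inequality, it holds if $\log\mu_i'\in L^{2+\epsilon}(\Delta_i)$ for some $\epsilon>0$. Both \eqref{phase} and \eqref{U} hold for the densities
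\begin{equation}
\label{FH}
\frac{d\sigma_i}{dx}=\rho_i(x)\prod_j|x-x_{ij}|^{s_{ij}}\prod_{j:\,x_{ij}<x}\beta_{ij},\qquad s_{ij}>-1,\quad\beta_{ij}\in\C\setminus(-\infty,0],
\end{equation}
with finitely many distinct points $x_{ij}$ and a continuous non-vanishing $\rho_i$. The weights of \cite{Ya16} are those in which $\rho_i$ is holomorphic.

\begin{corollary}
\label{cor:uniform}
Assume \eqref{phase} and \eqref{U}. Then all but finitely many $\n\in\N^p$ are normal, and \eqref{asymp}, with $\cc$ replaced by $\n/|\n|$, holds locally uniformly in $\overline\C\setminus\Delta_i$ as $|\n|\to\infty$ in any manner. For the densities \eqref{FH}, formula \eqref{kappa}, with $\cc=\n/|\n|$ and $J=J_{\n,i}$, holds as $n_i\to\infty$, uniformly in the other coordinates of $\n$.
\end{corollary}

\begin{corollary}
\label{cor:ae}
Assume \eqref{phase} and the classical Szeg\H{o} conditions $\E_i(\Delta_i)<\infty$. Then, for almost every $\cc\in\Sigma^\circ$, the conclusions of Theorem~\ref{thm:main} hold along all sequences as in {\rm(B)}.
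\end{corollary}

Theorem~\ref{thm:main} and its corollaries are proved in Section~\ref{sec:fixed}. We turn to the converse. Say that a ray sequence with direction $\cc$ \emph{has strong asymptotics} if $Q_\n/\prod_i\Phi_{\n,i}$ converges locally uniformly in $\overline\C\setminus\bigcup_i\Delta_i$ and $\kappa_{\n,i}$ has a finite non-zero limit whenever $c_i>0$. The limits are not specified in advance.

\begin{theorem}
\label{thm:sharp}
Let the measures $\sigma_i=\mu_i$ be positive.
\begin{itemize}
\item[(a)] A sequence as in {\rm(B)} has strong asymptotics if and only if $\E_i(J_{\cc,i})<\infty$ for all $i$.
\item[(b)] All ray sequences with a given direction $\cc\in\Sigma^\circ$ have strong asymptotics if and only if each function $\cp\mapsto\E_i(J_{\cp,i})$ is finite and continuous at $\cc$.
\item[(c)] All ray sequences, in all directions $\cc\in\Sigma$, have strong asymptotics if and only if \eqref{U} holds.
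\item[(d)] Let $\cc\in\Sigma^\circ$ and $J_{\cc,i}\neq\Delta_i$ for some $i$. There exist positive measures with $\E_j(\Delta_j)+\E_j(J_{\cc,j})<\infty$ for all $j$, and a sequence $\n=|\n|\cc+O(|\n|^{1/2})$ that does not have strong asymptotics.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:sharp}. We make no claim of necessity for complex measures. Nor do we obtain rates of convergence, such as those of \cite{Ya25} for analytic weights.

\section{Model Problems with Varying Weights}
\label{sec:model}

Following Aptekarev \cite{Ap88}, see also \cite{ADY24}, we regard each factor $Q_{\n,i}$ as orthogonal with respect to a weight made of the other factors, and we look for a fixed point. In this section we state the two scalar results that this requires. Their proofs do not use \cite{ADY24,DY26}. They combine trial functions in the spirit of Widom \cite{W69} with the Toeplitz operator view of complex weights \cite{M87,BY09}. Condition \eqref{phase} is the local sectoriality familiar from the theory of those operators \cite{BS}.

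Let $\Delta=[a,b]$, let $n\in\N$, and let $\nu$ be a positive measure with compact support in $\R\setminus\Delta$. Since $V^\nu$ is convex on $\Delta$, there is a unique positive measure $\lambda$ of mass $n$ on $\Delta$, supported by an interval $J=[\alpha,\beta]$, and a constant $\ell$ such that
\[
U:=2V^\lambda+V^\nu-\ell\quad\text{vanishes on }J\text{ and is non-negative on }\Delta,
\]
see \cite[Theorems~I.1.3 and~IV.1.10]{ST}. We always assume that $\dist(\supp\nu,J)\geq\epsilon_0|J|$ for a fixed $\epsilon_0>0$. For $I\subseteq\Delta$, put
\[
\LL(I):=2n\log(4/|I|)+\int V^\nu d\omega_I.
\]
Up to sign, this is the Mhaskar-Saff functional \cite[Section~IV.1]{ST}. As $V^{\omega_I}=\log(4/|I|)-G_I$ with $G_I:=-\log|\phi_I|$, Fubini's theorem gives
\begin{equation}
\label{defect}
\LL(I)-\ell=\int U\,d\omega_I+2\int G_I\,d\lambda\geq0,\qquad \LL(J)=\ell.
\end{equation}

Given a finite positive measure $\mu$ and a bounded complex function $g$ on $\Delta$, set
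\[
\Phi(z):=\exp\int\log(z-t)\,d\lambda(t),\qquad dm:=e^{\ell-V^\nu}d\mu=e^{-U}|\Phi|^{-2}d\mu.
\]
We write $\|\cdot\|$ for the norm of $L^2(m)$, $\PP_n$ for the polynomials of degree at most $n$, and $q^*(z):=\overline{q(\bar z)}$. We say that $Q$ \emph{is well defined} if the bilinear form $\int q_1q_2g\,dm$ is non-degenerate on $\PP_{n-1}$. In that case $Q$ denotes the monic polynomial of degree $n$ orthogonal to $\PP_{n-1}$ in this form, and
\[
\kappa:=\int x^nQg\,dm,\qquad R(z):=\int\frac{Qg\,dm}{z-t}.
\]
Orthogonality yields
\begin{equation}
\label{qR}
q(z)R(z)=\int\frac{qQg\,dm}{z-t},\qquad q\in\PP_n.
\end{equation}
An increasing affine change of variable leaves $U$, $Q/\Phi$, and $\kappa$ unchanged.

Below we consider sequences of data $(\Delta,n,\nu,\mu,g)$. We suppress the index of the sequence and mark the limiting objects with an asterisk. The letters $C$, $c_0$, $\epsilon$ denote positive constants that do not depend on that index.

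\begin{proposition}
\label{prop:model1}
Let $n\to\infty$ and $J\to J_*$, where $J_*\subseteq\Delta$ is non-degenerate. Assume that
\begin{itemize}
\item[(i)] $\mu\to\mu_*$ in variation on compact sets, and $\mu([-x,x])\leq Cx^C$ for $x\geq1$;
\item[(ii)] there are intervals $I\subseteq\Delta$ such that $I\to J_*$, $\LL(I)-\ell\to0$, and
\[
\int\log^-\mu'\,d\omega_I\to\int\log^-\mu_*'\,d\omega_{J_*}<\infty;
\]
\item[(iii)] $|g|\leq C$ and $g\to e^\gamma$ in Lebesgue measure on $J_*$, where $\gamma$ is bounded and $\im\gamma$ satisfies \eqref{phase} on $J_*$;
\item[(iv)] for a fixed polynomial $r$, $\re\int|q|^2rg\,dm\geq\epsilon\|q\|^2$ for all $q\in\PP_n$.
\end{itemize}
Put $D:=\mathcal D_{J_*}\big[\gamma+\log(\pi|w_{J_*}|\mu_*')\big]$. Then $Q$ is eventually well defined, $\kappa\to2D(\infty)^2$, and $Q/\Phi\to D(\infty)/D$ locally uniformly in $\overline\C\setminus J_*$. If $\Delta$ is fixed, then $w_{J_*}QR/\kappa\to1$ locally uniformly in $\overline\C\setminus\Delta$.
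\end{proposition}

\begin{proposition}
\label{prop:model2}
Let $\Delta$ and $\mu$ be fixed, let $J\to\{x_*\}$, and let $\log\mu'$ be integrable near $x_*$. Assume that
\[
\min\Big\{n|J|,\ |J|\int\log^-\mu'\,d\omega_J\Big\}\to0,
\]
that $|g|\leq C$, and that $\re(\xi g)\geq\epsilon$ in a fixed neighborhood of $x_*$ for some constant $\xi$. Then, eventually, {\rm(iv)} holds with $r=\xi$ and a smaller $\epsilon$, the polynomial $Q$ is well defined, and $\kappa\neq0$. Moreover, $Q/\Phi\to1$ locally uniformly in $\overline\C\setminus\{x_*\}$, and $(z-x_*)QR/\kappa\to1$ locally uniformly in $\overline\C\setminus\Delta$.
\end{proposition}

These propositions are proved in Sections~\ref{sec:model1} and~\ref{sec:model2}. We shall apply them to the data
\begin{equation}
\label{data}
\Delta=\Delta_i,\qquad n=n_i,\qquad\nu=|\n|\sum_{j\neq i}\omega_{\n,j},\qquad\mu=\mu_i.
\end{equation}
By \eqref{veq}, we then have $J=J_{\n,i}$, $\ell=|\n|\ell_{\n,i}$, and $\Phi=\Phi_{\n,i}$. In addition,
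\begin{equation}
\label{others}
\prod_{j\neq i}\Phi_{\n,j}=(-1)^{n_{i+1}+\cdots+n_p}e^{-V^\nu}\qquad\text{on }\Delta_i.
\end{equation}

\section{Geometry}
\label{sec:geom}

\subsection{Dependence of the Supports on the Direction}

We may assume that all the $\Delta_i$ lie in $(-1/4,1/4)$. The logarithmic energy is positive definite on real measures in the unit disk \cite[Theorem~1.16]{L}. Hence so is $\mathsf E[\vec\tau]$, which is the sum of the energies of $\tau_1,\ldots,\tau_p$ and of $\sum_i\tau_i$. Moreover, $0\leq\ell_{\cc,i}\leq\int W_{\cc,i}\,d\omega_{\Delta_i}\leq C$.

For $\cc,\cp\in\Sigma$, put $e:=\mathsf E[\vec\omega_\cc-\vec\omega_\cp]^{1/2}$. It follows from \eqref{veq} that
\begin{equation}
\label{varineq}
e^2=\sum_i\int(W_{\cc,i}-W_{\cp,i})\,d(\omega_{\cc,i}-\omega_{\cp,i})\leq\sum_i(\ell_{\cc,i}-\ell_{\cp,i})(c_i-c_i').
\end{equation}
Thus $e^2\leq C|\cc-\cp|$. If $\cc$ and $\cp$ lie in a compact subset of $\Sigma^\circ$, then \eqref{veq} and the Cauchy-Schwarz inequality for $\mathsf E$ give
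\[
\ell_{\cc,i}-\ell_{\cp,i}\leq\frac1{c_i'}\int(W_{\cc,i}-W_{\cp,i})\,d\omega_{\cp,i}\leq Ce.
\]
The same holds with $\cc$ and $\cp$ exchanged, so \eqref{varineq} yields $e\leq C|\cc-\cp|$.

Away from its support, the potential of $\omega_{\cc,j}-\omega_{\cp,j}$ at $z$ equals the mutual energy of this measure and the normalized arclength on a small circle about $z$. Therefore the field $V_{\cc,i}:=\sum_{j\neq i}V^{\omega_{\cc,j}}$, as an element of $C^2(\Delta_i)$, is continuous in $\cc\in\Sigma$ and locally Lipschitz in $\Sigma^\circ$.

Let
\[
\LL_\cc(I):=2c_i\log(4/|I|)+\int V_{\cc,i}\,d\omega_I,\qquad I\subseteq\Delta_i,
\]
where the first term is dropped if $c_i=0$. By \eqref{defect}, which holds for any positive mass, $J_{\cc,i}$ minimizes $\LL_\cc$. This is also clear when $c_i=0$. The function $\LL_\cc$ is convex in the endpoints of $I=[\alpha,\beta]$, because $\omega_I$ is the image of $\omega_{[0,1]}$ under $t\mapsto(1-t)\alpha+t\beta$. Since $V_{\cc,i}''\geq c_0(1-c_i)$, we obtain
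\begin{equation}
\label{convex}
\LL_\cc(I)-\LL_\cc(J_{\cc,i})\geq c_0(1-c_i)\,\mathsf d(I,J_{\cc,i})^2,
\end{equation}
with a smaller $c_0$. So the minimizer is unique if $c_i<1$. If $c_i=1$, the only minimizer is $\Delta_i$.

Let $I$ be a limit point of $J_{\cp,i}$ as $\cp\to\cc$. Along a sequence realizing it,
\[
\LL_\cc(I)\leq\liminf\LL_\cp(J_{\cp,i})\leq\LL_\cc(I')
\]
for every non-degenerate $I'$. Hence $I=J_{\cc,i}$, which proves continuity.

On compact subsets of $\Sigma^\circ$ the lengths $|J_{\cc,i}|$ are bounded below. There, the gradient of $\LL_\cp-\LL_\cc$ is $O(|\cc-\cp|)$ on the segment joining $J_{\cc,i}$ to $J_{\cp,i}$. Consequently,
\[
\LL_\cp(J_{\cc,i})-\LL_\cp(J_{\cp,i})\leq(\LL_\cp-\LL_\cc)(J_{\cc,i})-(\LL_\cp-\LL_\cc)(J_{\cp,i})\leq C|\cc-\cp|\,\mathsf d(J_{\cc,i},J_{\cp,i}).
\]
Together with \eqref{convex}, this gives $\mathsf d(J_{\cc,i},J_{\cp,i})\leq C|\cc-\cp|$. It also shows that, for the data \eqref{data} and $\n/|\n|$ close to $\cc\in\Sigma^\circ$,
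\begin{equation}
\label{window}
0\leq\LL(J_{\cc,i})-\ell\leq C\big|\n-|\n|\cc\,\big|^2/|\n|.
\end{equation}

\subsection{Parametrization of the Directions}

We use the following facts from \cite[Section~2]{Ya16} and \cite[Proposition~2.2 and the paragraph after it]{ADY24}. Let $\cc\in\Sigma^\circ$ and $J_{\cc,i}=[\alpha_i,\beta_i]$. Glue $p$ spheres crosswise to a zeroth one, the $i$-th along $J_{\cc,i}$, to get a surface of genus zero. The function $\mathfrak h$ equal to $\sum_j\int(z-t)^{-1}d\omega_{\cc,j}(t)$ on the zeroth sheet and to $-\int(z-t)^{-1}d\omega_{\cc,i}(t)$ on the $i$-th sheet is rational on this surface. The differential $\mathfrak h\,dz$ has simple poles over infinity and no other poles. Its $p-1$ zeros lie on the zeroth sheet, over points $z_k\in[\beta_k,\alpha_{k+1}]$. The map $\cc\mapsto(z_k)$ is a bijection of $\Sigma^\circ$ onto
\[
\mathcal Z:=\{z_1<\cdots<z_{p-1}:\ a_k<z_k<b_{k+1}\},
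\]
and
\begin{equation}
\label{ends}
\alpha_1=a_1,\qquad\beta_k=\min\{b_k,z_k\},\qquad\alpha_{k+1}=\max\{a_{k+1},z_k\},\qquad\beta_p=b_p.
\end{equation}
By \eqref{ends}, the intervals $J_{\cc,i}$, $\cc\in\Sigma^\circ$, are exactly the non-degenerate members of $\mathcal I_i$. Continuity and compactness now complete the proof of Proposition~\ref{prop:geom}.

Divide $\mathcal Z$ into \emph{cells} according to which of the sets $(a_k,b_k]$, $(b_k,a_{k+1})$, $[a_{k+1},b_{k+1})$ contains $z_k$, for each $k$.

\begin{lemma}
\label{lem:cells}
On each cell, $\cc$ is a locally Lipschitz function of $(z_k)$.
\end{lemma}

\begin{proof}
Uniformize the surface by $\chi$, with $\chi=z+O(1/z)$ at infinity on the zeroth sheet. Then $z=\chi+\sum_iA_i/(\chi-B_i)$ with $A_i\neq0$. This function has $2p$ simple finite critical points, and its critical values are the $\alpha_i,\beta_i$.

The differential of the map taking $(A_i,B_i)$ to the critical values consists of the values of
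\[
\sum_i\left(\frac{\dot A_i}{\chi-B_i}+\frac{A_i\dot B_i}{(\chi-B_i)^2}\right)
\]
at the critical points. It is injective, because the numerator of this sum has degree less than $2p$. Hence $A_i$, $B_i$, and the critical points depend analytically on the endpoints \eqref{ends}.

Finally, $\mathfrak h\,dz=\prod_k(\chi-\chi_k)\prod_i(\chi-B_i)^{-1}d\chi$, and $c_i$ is the residue at $B_i$. Throughout a cell, $\chi_k$ is either a given critical point or a simple root of $z(\chi)=z_k$. In both cases it varies analytically.
\end{proof}

\section{Szeg\H{o} Function}
\label{sec:szego}

Here we prove Proposition~\ref{prop:szego}. For $c_j>0$ and $J=J_{\cc,j}$, put
\[
H_jk:=\log\mathcal D_J[k]-\log\mathcal D_J[k](\infty),\qquad\gamma_j:=\gamma_{j,J}.
\]
For $c_j=0$, put $H_j:=0$ and $\gamma_j:=0$. On the complex Banach space $X:=\prod_iC^1(\Delta_i)$, define
\[
(\mathcal H\vec k)_i:=\sum_{j\neq i}(H_jk_j)|_{\Delta_i}.
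\]
The same formula defines $\mathcal H\vec\gamma\in X$. In terms of $k_i=\sum_{j\neq i}\log S_{\cc,j}$, the equations of the proposition read
\begin{equation}
\label{kstar}
(\mathrm{Id}+\mathcal H)\vec k=-\mathcal H\vec\gamma,\qquad\log S_{\cc,j}=-H_j(\gamma_j+k_j).
\end{equation}
Since $\mathcal H$ is compact, it is enough to show that $\mathrm{Id}+\mathcal H$ is injective.

Let $\vec k+\mathcal H\vec k=0$. As $\mathcal H$ preserves real functions, we may take $\vec k$ real. Each $k_j$ is then real analytic. When $c_j>0$, the function $y_j:=-\re H_jk_j$ is harmonic off $J_{\cc,j}$ and vanishes at infinity, and $2y_j+k_j$ is constant on $J_{\cc,j}$. Expanding $k_j$ in Chebyshev polynomials, we see that $y_j=V^{\tau_j}$, where $\tau_j$ is a real measure of mass zero with a bounded density with respect to $\omega_{J_{\cc,j}}$. When $c_j=0$, put $\tau_j:=0$.

Since $k_i=\sum_{j\neq i}V^{\tau_j}$, the potential $W_i^{\vec\tau}$ is constant on $J_{\cc,i}$. Hence $\mathsf E[\vec\tau]=0$, so $\vec\tau=0$ and $\vec k=0$. \qed

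\section{Auxiliary Results}
\label{sec:aux}

In this section we work with the scalar problem of Section~\ref{sec:model}, and write $w=w_J$ and $\phi=\phi_J$.

\subsection{The Equilibrium Density}

Let $\widehat\nu$ be the balayage of $\nu$ onto $J$, and let $|\nu|$ be the mass of $\nu$. The measures $\lambda$ and $(n+|\nu|/2)\omega_J-\widehat\nu/2$ have the same mass, and their potentials differ by a constant on $J$. So they coincide. The formula for the balayage onto an interval \cite[Section~II.4]{ST} gives
\begin{equation}
\label{psi}
d\lambda=\psi\,d\omega_J,\qquad\psi(z):=n+\frac12\int\left(1-\frac{w(t)}{t-z}\right)d\nu(t).
\end{equation}
Comparing the jumps across $J$ and the behavior at infinity, we get
\begin{equation}
\label{dU}
\int\frac{d\lambda(t)}{z-t}=\frac{\psi(z)}{w(z)}+\frac12\int\frac{d\nu(t)}{t-z},\qquad\text{that is,}\qquad(\partial_x-\ic\partial_y)U=-\frac{2\psi}w.
\end{equation}

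\begin{lemma}
\label{lem:psi}
Let $J=[-1,1]$. The function $\psi$ is concave on $\Delta$, and it vanishes at those endpoints of $J$ that are interior to $\Delta$. Moreover,
\begin{gather}
\label{psi1}
n(1-|x|)/2\leq\psi(x)\leq6n,\qquad x\in J,\\
\label{psi2}
\operatorname{sgn}(x)\,U'(x)\geq n\sqrt{(|x|-1)/(|x|+1)},\qquad x\in\Delta\setminus J.
\end{gather}
There are $\eta\in(0,1)$ and $c_0>0$, depending only on $\epsilon_0$, such that
\begin{equation}
\label{psi3}
U\big(x\pm\ic\eta(1-|x|)\big)\leq-c_0n(1-|x|)^{3/2},\qquad x\in J.
\end{equation}
\end{lemma}

\begin{proof}
On $\Delta$ we have $\psi''(x)=-\int|w(t)|\,|t-x|^{-3}d\nu(t)\leq0$. Put $M:=\max_J\psi$. As $\psi\geq0$ on $J$, concavity gives $\psi(x)\geq M(1-|x|)/2$ there. Since $\int\psi\,d\omega_J=n$, it follows that $n\leq M\leq6n$. This is \eqref{psi1}.

If $1$ is interior to $\Delta$, then \eqref{dU} and the inequality $U\geq0$ force $\psi(1)=0$. Concavity and $\psi(0)\geq n/2$ then give $\psi(x)\leq-n(x-1)/2$ for $x>1$. This proves \eqref{psi2} to the right of $J$, and the left side is symmetric.

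By \eqref{psi1}, each of $|\psi'|$ and $|\psi''|$ is at most $12n$ somewhere on $J$. The formula for $\psi''$ shows that $|\psi''(z)|\leq C|\psi''(x)|$ for all $x\in J$ and all $z$ in a complex neighborhood of $J$ that depends only on $\epsilon_0$. Hence $|\psi'|\leq Cn$ in this neighborhood. For $z=x+\ic y$ with $0\leq y\leq\eta(1-|x|)$, we deduce from \eqref{psi1} and \eqref{dU} that
\[
\partial_yU(z)=-2\re\frac{\psi(z)}{\sqrt{1-z^2}}=-[2+O(\eta)]\frac{\psi(x)}{\sqrt{1-x^2}}.
\]
Taking $\eta$ small and integrating in $y$, we obtain \eqref{psi3}.
\end{proof}

\subsection{Trial Polynomials}

Call $F$ a \emph{test function} if $F(\zeta)=(1-\zeta^2)^{12}A(\zeta)$ for a Laurent polynomial $A$. The next construction uses a lens, as in the method of Deift and Zhou \cite{DZ93}, and a crude form of the discretization of potentials in \cite{T94}. Because $F$ vanishes to high order at $\pm1$, no local analysis at the endpoints is needed.

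\begin{lemma}
\label{lem:trial}
For each test function $F$ there is a polynomial $T_F$ such that $T_F/\Phi-F(\phi)$ vanishes at infinity and
\begin{equation}
\label{trial}
\begin{aligned}
\big|T_F-\Phi_+F(\phi_+)-\Phi_-F(\phi_-)\big|&\leq Cn^{-1}|\Phi|&&\text{on }J,\\
\big|T_F-\Phi F(\phi)\big|&\leq Cn^{-1}|\Phi|&&\text{on }\R\setminus J,
\end{aligned}
\end{equation}
where $C$ depends only on $F$ and $\epsilon_0$. If $n\to\infty$ and $J\to J_*$ with $|J_*|>0$, then $T_F/\Phi-F(\phi)\to0$ locally uniformly off $J_*$.
\end{lemma}

\begin{proof}
We may take $J=[-1,1]$. Let $\Pi$ be the monic polynomial whose zeros $x_1,\ldots,x_n$ satisfy $\lambda([-1,x_j])=j-1/2$. The distribution functions of $\lambda$ and $\sum_j\delta_{x_j}$ differ by at most $1/2$. Integration by parts therefore gives
\[
\big|\log|\Pi(z)/\Phi(z)|\big|\leq\log\big(1+2/\dist(z,J)\big).
\]
For real $x$ and $y=n^{-2}$, it follows from \eqref{psi1} that
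\[
0\leq\log|\Phi(x+\ic y)/\Phi(x)|\leq6n\big(G_J(x+\ic y)-G_J(x)\big)\leq C.
\]
Hence $|\Pi(x)|\leq|\Pi(x+\ic y)|\leq Cn^2|\Phi(x)|$ on $\R$.

Let $\Gamma$ be the positively oriented boundary of the rhombus $\{x+\ic y:|y|<\eta(1-|x|)\}$. Extend $V^\nu|_J$ to a holomorphic function $\mathcal V$ near the closed rhombus, and put $\widetilde\Phi:=e^{\mathcal V-\ell}/\Phi$. Then $\widetilde\Phi_\pm=\Phi_\mp$ on $J$ and $|\widetilde\Phi/\Phi|=e^U$. Define
\[
\Psi:=\begin{cases}\Phi F(\phi)&\text{outside }\Gamma,\\ \Phi F(\phi)+\widetilde\Phi F(1/\phi)&\text{inside }\Gamma,\end{cases}\qquad
\mathcal C(z):=\frac1{2\pi\ic}\oint_\Gamma\frac{\widetilde\Phi F(1/\phi)}{\Pi}(t)\frac{dt}{t-z}.
\]
The function $T_F:=\Psi-\Pi\mathcal C$ has no jump across $(-1,1)$ or $\Gamma$, and it is bounded near $\pm1$. So it is a polynomial with the stated behavior at infinity.

For $t\in\Gamma$, put $d:=1-|\re t|$. Then $|F(1/\phi(t))|\leq Cd^6$ and $|\Phi(t)/\Pi(t)|\leq C/d$, while $|t-x|\geq\eta d$ for real $x$. By \eqref{psi3},
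\[
|\mathcal C(x)|\leq C\int_0^1s^4e^{-c_0ns^{3/2}}ds\leq Cn^{-10/3},\qquad x\in\R.
\]
This proves \eqref{trial}. The function $T_F/\Phi-F(\phi)$ is then uniformly bounded by the maximum principle, and the last claim follows from Vitali's theorem.
\end{proof}

Now let $n\to\infty$ and $J\to J_*\subseteq\Delta$ with $|J_*|>0$, and assume (i) of Proposition~\ref{prop:model1}. Denote by $\mathsf x_I(\zeta):=x_I+|I|(\zeta+1/\zeta)/4$ the inverse of $\phi_I$. Let $\mu^\circ$ be the conjugation-invariant measure on the unit circle $\T$ whose image under $\mathsf x_{J_*}$ is $\mu_*|_{J_*}$. We claim that, for every Borel set $K\subseteq\R$,
\begin{equation}
\label{mass}
\limsup\int_K|T_F|^2dm\leq4\int_{\T\cap\mathsf x_{J_*}^{-1}(K)}|F|^2d\mu^\circ,
\end{equation}
and that the same holds for the singular parts $m_s$ and $\mu_s^\circ$ of these measures.

Indeed, by \eqref{trial} we have $|T_F|^2dm\leq M\,d\mu$, where
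\[
M:=\begin{cases}\big(|F(\phi_+)|+|F(\phi_-)|+C/n\big)^2&\text{on }J,\\ \big(|F(\phi)|+C/n\big)^2e^{-U}&\text{on }\Delta\setminus J.\end{cases}
\]
Let $M_*:=(|F(\phi_{J_*+})|+|F(\phi_{J_*-})|)^2$ on $J_*$ and $M_*:=0$ elsewhere. Since $F(\pm1)=0$, it follows from \eqref{psi2} that $(1+|x|)^l|M-M_*|\to0$ uniformly on $\Delta$ for every $l$. The claim now follows from (i).

\section{Fixed Point Analysis}
\label{sec:fixed}

In this section we derive Theorem~\ref{thm:main} and its corollaries from Propositions~\ref{prop:model1} and~\ref{prop:model2}.

\subsection{The Fixed Point}

Let $\vec k^*$ solve \eqref{kstar}, and let $\mathcal B$ be the ball of radius $2$ about $\vec k^*$ in $X$. For $\vec k\in\mathcal B$, denote by $Q_i[k_i]$ the polynomial $Q$ that corresponds to the data \eqref{data} and $g=e^{\ic\theta_i+k_i}$. We claim that it is well defined for all large $|\n|$, and that
\begin{equation}
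\label{linearize}
\log\big(Q_i[k_i]/\Phi_{\n,i}\big)+H_i(\gamma_i+k_i)\to0
\end{equation}
locally uniformly in $\overline\C\setminus J_{\cc,i}$, uniformly for $\vec k\in\mathcal B$. Here the logarithm is the branch that vanishes at infinity.

By the Arzel\`a-Ascoli theorem, it suffices to prove this when $k_i$ varies with $\n$ and tends uniformly to some $k\in C(\Delta_i)$. If $c_i=0$, then Proposition~\ref{prop:model2} applies by (A) and \eqref{phase}. If $c_i>0$, we apply Proposition~\ref{prop:model1}. Conditions (i) and (iii) are clear. Condition (ii) holds with $I=J_{\n,i}$ in case (A), and with $I=J_{\cc,i}$ in case (B), by \eqref{window}. For (iv), take a polynomial $r$ uniformly close to $e^{-\ic u_i-k}$. Then $\re(rg)\geq\epsilon$ on $\Delta_i$ by \eqref{phase}. The claim follows.

Define $\mathcal T_\n:\mathcal B\to X$ by
\[
(\mathcal T_\n\vec k)_i:=\sum_{j\neq i}\log\big(Q_j[k_j]/\Phi_{\n,j}\big)\big|_{\Delta_i}.
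\]
This map is holomorphic, since the coefficients of $Q_j[k_j]$ are ratios of determinants of moments. By \eqref{kstar} and \eqref{linearize},
\[
\mathcal T_\n\vec k=\vec k^*-\mathcal H(\vec k-\vec k^*)+\mathcal R_\n(\vec k),\qquad\sup_{\mathcal B}\|\mathcal R_\n\|_X\to0.
\]
Cauchy's estimates show that the derivative $\mathcal R_\n'$ tends to zero uniformly on the closed unit ball about $\vec k^*$. Hence, for large $|\n|$, the map $\vec k\mapsto\vec k^*+(\mathrm{Id}+\mathcal H)^{-1}\mathcal R_\n(\vec k)$ is a contraction of this ball. Its fixed point $\vec k_\n$ is a fixed point of $\mathcal T_\n$. Moreover, $\vec k_\n\to\vec k^*$, and $\mathrm{Id}-\mathcal T_\n'(\vec k_\n)$ is invertible.

\subsection{Proof of Theorem~\ref{thm:main}}

Put $Q_{\n,i}:=Q_i[k_{\n,i}]$. By \eqref{others}, the fixed point equation implies that
\begin{equation}
\label{weight}
\prod_{j\neq i}Q_{\n,j}\,d\sigma_i=(-1)^{n_{i+1}+\cdots+n_p}e^{-\ell}g\,dm,\qquad g=e^{\ic\theta_i+k_{\n,i}}.
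\end{equation}
So $Q_\n:=\prod_iQ_{\n,i}$ satisfies \eqref{ortho}. In addition, $\kappa_{\n,i}=\kappa$ and $R_\n^{(i)}/h_{\n,i}=R/\kappa$. Propositions~\ref{prop:model1} and~\ref{prop:model2} now give $h_{\n,i}\neq0$, formulae \eqref{asymp}, and formula \eqref{kappa} for $c_i>0$.

To prove normality, let $\dot Q$ satisfy the orthogonality relations in \eqref{ortho} and have degree less than $|\n|$. The factors $Q_{\n,j}$ are pairwise coprime, because their zeros approach disjoint intervals. So $\dot Q/Q_\n=\sum_j\dot Q_j/Q_{\n,j}$ with $\dot Q_j\in\PP_{n_j-1}$. Put $\dot k_i:=\sum_{j\neq i}\dot Q_j/Q_{\n,j}$. By \eqref{weight}, the relations for $\dot Q$ become
\[
\int x^l\big(\dot Q_i+\dot k_iQ_{\n,i}\big)g\,dm=0,\qquad0\leq l<n_i.
\]
This non-degenerate system for $\dot Q_i$ is the one obtained by differentiating the orthogonality relations of $Q_i[k_{\n,i}+t\dot k_i]$ at $t=0$. Therefore $(\dot k_i)$ is a fixed vector of $\mathcal T_\n'(\vec k_\n)$, and so it is zero. Then every $\dot Q_i$ vanishes, and $\dot Q=0$.

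It remains to prove \eqref{kappa} for $c_i=0$ under the stated local hypothesis. Let $\delta:=|J_{\n,i}|$. Map $J_{\n,i}$ onto $[-1,1]$ by an increasing affine map, and let $t_*=o(1/\delta)$ be the image of $x_*$. After passing to a subsequence, $t_*$ and the endpoints of the image of $\Delta_i$ converge in $[-\infty,\infty]$. Let $\mu$ be the image of $\mu_i$ divided by $(\delta/2)^{1+s}(1+|t_*|)^s$.

For $|t|\leq\epsilon/\delta$, the measure $\mu$ has density $|\rho|\big(|t-t_*|/(1+|t_*|)\big)^s$ on the image of $\Delta_i$, where $\rho$ is evaluated at the preimage of $t$. These densities converge locally in $L^1$, and their logarithms converge in $L^3[-1,1]$, hence in $L^1(\omega_{[-1,1]})$. Furthermore, $\mu([-x,x])\leq Cx^{1+|s|}$ for $1\leq x\leq\epsilon/\delta$, and the total mass of $\mu$ is $O(\delta^{-C})$. This verifies (i), and also (ii) with $I=J$.

By \eqref{phase}, $\theta_i$ has essential one-sided limits at $x_*$ that differ by less than $\pi$. So the rescaled functions $\ic\theta_i+k_{\n,i}$ converge boundedly in measure to a step function $\gamma$ as in (iii). Condition (iv) is supplied by Proposition~\ref{prop:model2}. Proposition~\ref{prop:model1} now gives \eqref{kappa} with $J=J_{\n,i}$, since both sides of \eqref{kappa} are multiplied by the same factor when $\mu$ is multiplied by a constant. \qed

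\subsection{Proofs of the Corollaries}

Assume \eqref{U}. Then $\log\mu_i'\in L^1(\Delta_i)$, and (A) holds along every ray sequence by Proposition~\ref{prop:geom}.

Let $\cc^{\,l}\to\cc$ in $\Sigma$. Using Theorem~\ref{thm:main} in the direction $\cc^{\,l}$, choose $\n^l$ such that $|\n^l|\geq l$, the vector $\n^l/|\n^l|$ is within $1/l$ of $\cc^{\,l}$, and $\log(Q_{\n^l,i}/\Phi_{\n^l,i})$ is within $1/l$ of $\log S_{\cc^{\,l},i}$ on $\{\dist(z,\Delta_i)\geq1/l\}$ for all $i$. The theorem, applied to $\{\n^l\}$, shows that $\log S_{\cc^{\,l},i}\to\log S_{\cc,i}$ locally uniformly off $\Delta_i$. For the densities \eqref{FH}, the integral $\int\gamma_{i,I}\,d\omega_I$ is continuous in the non-degenerate interval $I$. Since every infinite set of multi-indices contains a ray sequence, Corollary~\ref{cor:uniform} follows.

Assume instead that $\E_i(\Delta_i)<\infty$. Then $\int_{\Delta_i}|x-y|^{-1/2}\log^-\mu_i'(x)\,dx$ is finite for $y=a_i$ and $y=b_i$. By Fubini's theorem, it is also finite for all $y$ outside a null set. In view of \eqref{ends}, $\E_i(J_{\cc,i})<\infty$ unless some $z_k$ lies in this null set. The exceptional directions form a null set by Lemma~\ref{lem:cells}. This proves Corollary~\ref{cor:ae}. \qed

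\section{Model Problem on a Non-Degenerate Interval}
\label{sec:model1}

In this section we prove Proposition~\ref{prop:model1}. Functions on $\overline\C\setminus J_*$ are identified with functions in the unit disk by means of $\phi_{J_*}$. Integrals over $\T$ are taken with respect to the normalized arclength, and $H^2$ is the Hardy space of the disk.

Write $D=OD_\gamma$, where $O$ is the outer function $\mathcal D_{J_*}[\log(\pi|w_{J_*}|\mu_*')]$ and $D_\gamma:=\mathcal D_{J_*}[\gamma]$. On $\T$ we have
\[
O(\bar\zeta)=\overline{O(\zeta)},\qquad D_\gamma(\zeta)D_\gamma(\bar\zeta)=e^\gamma,
\]
and $|O|^2$ is the density of $\mu^\circ$.

We need two classical facts. First, the exponential of the conjugate function of $u+v$ is integrable when $u$ is real and continuous and $v$ is real with $\|v\|_\infty<\pi/2$, see \cite[Section~III.2]{G}. So $D_\gamma^{\pm1}\in H^2$ by (iii). Second, for a measure on $\T$ that satisfies the Szeg\H{o} condition and has Szeg\H{o} function $O$, the closure of the polynomials in $L^2$ is $O^{-1}H^2\oplus L^2(\text{singular part})$, see \cite[Sections~2.4--2.5]{S}. Applying this to $|1-\zeta^2|^{24}\mu^\circ$, we find that for each $Z\in H^2$ there are polynomial test functions $F_l$ such that
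\begin{equation}
\label{dense}
F_lO\to Z\quad\text{in }H^2,\qquad\int|F_l|^2d\mu_s^\circ\to0.
\end{equation}
If $Z(0)=0$, we can also arrange that $F_l(0)=0$, by approximating $Z/\zeta$.

\subsection{Weak Limits}

\begin{lemma}
\label{lem:dual}
Let $q\in\PP_n$ and $\|q\|\leq C$. Along a subsequence, $q/\Phi\to Y/O$ locally uniformly off $J_*$ for some $Y\in H^2$. Let the functions $\chi$ be uniformly bounded on $\Delta$ and tend to $\chi_*$ in measure on $J_*$. Then, along that subsequence,
\begin{equation}
\label{dual}
\limsup\left|\int qT_F\chi\,dm-2\int_\T Y(\zeta)(FO)(\bar\zeta)\,\chi_*\right|\leq C\|F\|_{L^2(\mu_s^\circ)}
\end{equation}
for every test function $F$, with $C$ independent of $F$.
\end{lemma}

\begin{proof}
Let $I$ be as in (ii). By \eqref{defect}, both $\int U\,d\omega_I$ and $\tau:=\int G_I\,d\lambda$ tend to zero. Define $\widehat\Phi$ in the same way as $\Phi$, with $\lambda$ replaced by its balayage onto $I$. The factorization
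\[
z-t=\frac{|I|}{4\phi_I(z)}\big(1-\phi_I(z)\phi_I(t)\big)\big(1-\phi_I(z)/\phi_I(t)\big)
\]
shows that
\[
\frac{\widehat\Phi(z)}{\Phi(z)}=\exp\int_{J\setminus I}\log\frac{1-\phi_I(z)\phi_I(t)}{1-\phi_I(z)/\phi_I(t)}\,d\lambda(t).
\]
Thus $|\widehat\Phi|=e^{-\tau}|\Phi|$ on $I$. Away from the endpoints of $J_*$ the integrand is $O(G_I(t))$. So $\widehat\Phi/\Phi\to1$ uniformly there, boundary values included.

On $\T$, put $v:=(e^{-U}\pi|w_I|\mu')\circ\mathsf x_I$. We claim that $\log v\to\log|O|^2$ in $L^1(\T)$. By (i) and the continuity of affine substitutions in $L^1$, we have $\mu'\circ\mathsf x_I\to\mu_*'\circ\mathsf x_{J_*}$ in measure. The functions $\log^+\mu'\circ\mathsf x_I$ are uniformly integrable, since the masses $\mu(I)$ are bounded. The functions $\log^-\mu'\circ\mathsf x_I$ converge in $L^1$ by (ii) and Scheff\'e's lemma. Finally, $U\circ\mathsf x_I\to0$ in $L^1$. This proves the claim.

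Let $O_v$ be the outer function with $|O_v|^2=v$ and $O_v(0)>0$. Then $O_v\to O$ locally uniformly in the disk. By Kolmogorov's theorem on conjugate functions, $O_v\to O$ in measure on $\T$ as well. The function $(q/\widehat\Phi)\circ\mathsf x_I$ is bounded and holomorphic in the disk. Hence
\[
Y_q:=O_v\cdot\big(q/\widehat\Phi\big)\circ\mathsf x_I\in H^2,\qquad\int_\T|Y_q|^2\leq e^{2\tau}\|q\|^2.
\]
Pass to a subsequence along which $Y_q\to Y$ weakly. This gives the first assertion.

Fix a closed interval $K$ in the interior of $J_*$. Eventually $K\subset I\cap J$, and $dm=d\mu/(\Phi_+\Phi_-)$ on $K$. By \eqref{trial}, the contribution of the absolutely continuous part of $m|_K$ to $\int qT_F\chi\,dm$ equals
\[
\int_K\sum_\pm\frac q{\Phi_\pm}F(\phi_{J\mp})\chi\mu'\,dx+o(1)=2\int_{\T\cap\mathsf x_I^{-1}(K)}Y_q(\zeta)F(\bar\zeta)\overline{O_v(\zeta)}\,\chi\circ\mathsf x_I+o(1).
\]
The functions $v$ are uniformly integrable on these arcs, by (i). So the factor that multiplies $Y_q$, extended by zero, converges in $L^2(\T)$. The expression therefore tends to twice the integral of $Y(\zeta)(FO)(\bar\zeta)\chi_*$ over $\T\cap\mathsf x_{J_*}^{-1}(K)$.

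By \eqref{mass} and the Cauchy-Schwarz inequality, the singular part of $m$ contributes at most $C\|F\|_{L^2(\mu_s^\circ)}$ in the limit. The complement of $K$ contributes at most $C\|F\|_{L^2(\mu^\circ|_{K'})}$, where $K':=\T\setminus\mathsf x_{J_*}^{-1}(K)$. The latter norm tends to zero as $K$ exhausts the interior of $J_*$, because $F(\pm1)=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:model1}}

Choose any $q\in\PP_n$ with $\|q\|=1$ such that $\int qq_1g\,dm=0$ for all $q_1\in\PP_{n-1}$. Such a $q$ exists by a dimension count. Take a subsequence and a function $Y$ as in Lemma~\ref{lem:dual}.

If $F$ is a polynomial test function with $F(0)=0$, then $T_F\in\PP_{n-1}$. So \eqref{dual} with $\chi=g$, together with \eqref{dense}, gives
\[
\int_\T Y(\zeta)Z(\bar\zeta)e^\gamma=0\qquad\text{for all }Z\in H^2\text{ with }Z(0)=0.
\]
That is, $e^\gamma Y(\zeta)=Z_0(\bar\zeta)$ for some $Z_0\in H^2$. Then $(YD_\gamma)(\zeta)=(Z_0/D_\gamma)(\bar\zeta)$, and both $YD_\gamma$ and $Z_0/D_\gamma$ belong to $H^1$. Hence they are equal to a constant $y$, and $q/\Phi\to y/D$.

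We claim that $y\neq0$. Otherwise $rq^*/\Phi\to0$ locally uniformly in $\C\setminus J_*$. Expand this function at infinity in powers of $\phi_J$. The coefficients of $\phi_J^{-j}$ for $0\leq j\leq\deg r$ then tend to zero, and there are no more singular terms. Put $F^{(j)}(\zeta):=\zeta^{-j}(1-\zeta^2)^{12}$. By Lemma~\ref{lem:trial}, solving a fixed triangular system produces numbers $\epsilon_j\to0$ such that
\[
rq^*-\sum_{j=0}^{\deg r}\epsilon_jT_{F^{(j)}}\in\PP_{n-1}.
\]
The norms $\|T_{F^{(j)}}\|$ are bounded by \eqref{mass}. So the orthogonality of $q$ gives $\int|q|^2rg\,dm\to0$, which contradicts (iv).

This argument applies to every subsequence and to every choice of $q$. Thus $q$ eventually has degree exactly $n$, and its leading coefficient is bounded away from zero. It follows that $Q$ is well defined, that $\|Q\|\leq C$, and that $Q/\Phi\to D(\infty)/D$.

Finally, apply Lemma~\ref{lem:dual} to $Q$, for which $Y=D(\infty)/D_\gamma$. Take $F_l$ as in \eqref{dense} with $Z=Y$. Then $F_l\to D(\infty)/D$ locally uniformly in the disk. Moreover, $Y(\zeta)Y(\bar\zeta)e^\gamma=D(\infty)^2$ on $\T$.

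Since $\int QT_{F_l}g\,dm=F_l(0)\kappa$, formula \eqref{dual} with $\chi=g$ yields $\kappa\to2D(\infty)^2$ upon letting $l\to\infty$. Now let $\Delta$ be fixed and $z\notin\Delta$. By \eqref{qR}, the functions $w_{J_*}QR$ are locally uniformly bounded in $\overline\C\setminus\Delta$, and
\[
\int\frac{QT_{F_l}g\,dm}{z-t}=\frac{T_{F_l}(z)}{Q(z)}\,Q(z)R(z),\qquad\frac{T_{F_l}}Q\to\frac{F_lD}{D(\infty)}.
\]
Using \eqref{dual} with $\chi=g/(z-t)$ and letting $l\to\infty$, we get
\[
Q(z)R(z)\to2D(\infty)^2\int\frac{d\omega_{J_*}(t)}{z-t}=\frac{2D(\infty)^2}{w_{J_*}(z)}.
\]
Vitali's theorem completes the proof. \qed

\section{Model Problem on a Collapsing Interval}
\label{sec:model2}

In this section we prove Proposition~\ref{prop:model2}. Put
\[
\delta:=|J|,\qquad\varrho:=\max\big\{\delta,\sqrt{\delta/n}\big\}.
\]
Then $\varrho\to0$ and $n\varrho/\delta\geq1/\varrho$.

\subsection{Localization}

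We first show that
\begin{equation}
\label{local}
\int_{\dist(x,J)\geq12\varrho}|q|^2dm\leq o(\varrho)\|q\|^2\qquad\text{uniformly for }q\in\PP_n.
\end{equation}
By symmetry, it is enough to consider points $x=\beta+s\in\Delta$ with $s\geq12\varrho$. Let $I:=[\beta,\beta+\varrho]$. For every $z\in\C$,
\[
\frac1\varrho\int_I\log|t-z|\,dt\geq\log\max\Big\{\frac\varrho{2e},\dist(z,I)\Big\}\geq\log|x-z|-\log\frac{7s}\varrho.
\]
Apply this to the zeros of $q$, and note that $\int_I\log^-\mu'\,dt=o(1)$. Jensen's inequality gives
\[
|q(x)|^2\leq(7s/\varrho)^{2n}\varrho^{-1}e^{o(1)/\varrho}\int_I|q|^2d\mu.
\]
By \eqref{psi2}, the field $V^\nu=U+2\log|\Phi|+\ell$ increases on $[\beta,b]$, and its derivative is at least $n/\delta$ on $[\beta+\delta,b]$. Hence $V^\nu(x)-\max_IV^\nu\geq n(s-\varrho)/\delta$. Since $2\log(7y)\leq y-2$ for $y\geq12$, and $\varrho\geq\delta$, we also have
\[
(7s/\varrho)^{2n}e^{-n(s-\varrho)/\delta}\leq e^{-n\varrho/\delta}\leq e^{-1/\varrho}.
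\]
Altogether, $|q(x)|^2e^{\ell-V^\nu(x)}\leq\varrho^{-1}e^{(o(1)-1)/\varrho}\|q\|^2$. Integration against $\mu$ proves \eqref{local}.

\subsection{Proof of Proposition~\ref{prop:model2}}

It follows from \eqref{local} that, eventually,
\begin{equation}
\label{coercive}
\re\int|q|^2\xi g\,dm\geq\frac\epsilon2\|q\|^2,\qquad\int|x-x_J|\,|q|^2dm\leq C\varrho\|q\|^2,\qquad q\in\PP_n.
\end{equation}
So $Q$ is well defined, and $|\kappa|=|\int QQ^*g\,dm|\geq c_0\|Q\|^2>0$. Since $\kappa=\int Q^2g\,dm$ as well, \eqref{qR} and \eqref{coercive} show that $(z-x_*)QR/\kappa\to1$.

If $Q(z_0)=0$ and $q:=Q/(x-z_0)$, then $\int(x-z_0)|q|^2g\,dm=0$ by orthogonality. Hence \eqref{coercive} implies that all the zeros of $Q$ lie within $C\varrho$ of $x_J$.

To prove that $Q/\Phi\to1$, we may pass to a subsequence and distinguish two cases. If $n\delta\to0$, then
\[
\log(Q/\Phi)=O(n\varrho)=O\big(\sqrt{n\delta}\big)
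\]
locally uniformly off $x_*$, as required.

In the other case $n\delta$ is bounded away from zero, and $\delta\int\log^-\mu'\,d\omega_J\to0$. Then $\varrho\leq C\delta$. Take $F(\zeta)=(1-\zeta^2)^{12}$. The polynomial $T_F$ is monic of degree $n$, and $\|T_F\|\leq C$ by \eqref{trial}. Thus $c_0\|Q\|^2\leq|\kappa|=|\int QT_Fg\,dm|\leq C\|Q\|$, and so $\|Q\|\leq C$.

Put $f:=Q/\Phi$ and $v:=\pi|w_J|\mu'$. Since $\log^+|f|^2\leq|f|^2v+\log^-v$, we get
\[
M:=\int\log^+|f|^2d\omega_J\leq C+\log(1/\delta)+\int\log^-\mu'\,d\omega_J=o(1/\delta).
\]
As a function of $\zeta=\phi_J(z)$, $f$ is bounded and holomorphic in the unit disk, and $f(0)=1$. The Poisson estimate gives $\log|f|\leq2M$ for $|\zeta|\leq1/2$. Because the zeros of $Q$ lie within $C\delta$ of $J$, the function $f$ does not vanish in a fixed disk about the origin. By the Borel-Carath\'eodory inequality, $|\log f|\leq CM|\zeta|$ in a smaller fixed disk. Finally, $\phi_J(z)=O(\delta)$ locally uniformly off $x_*$. Hence $\log f=O(M\delta)\to0$. \qed

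\section{Necessity of the Hypotheses}
\label{sec:sharp}

In this section we prove Theorem~\ref{thm:sharp}. The sufficiency in (a), (b), and (c) is contained in Theorem~\ref{thm:main}.

Let $Q_{\n,i}$ be the monic factor of $Q_\n$ whose zeros lie on $\Delta_i$. The functions $k_{\n,i}:=\sum_{j\neq i}\log(Q_{\n,j}/\Phi_{\n,j})$ are real on $\Delta_i$. By \eqref{weight},
\begin{equation}
\label{extremal}
\kappa_{\n,i}=\min\Big\{\int|q|^2e^{k_{\n,i}}dm:\ q(x)=x^{n_i}+\cdots\Big\},
\end{equation}
where $m$ corresponds to the data \eqref{data}.

Suppose that a sequence has strong asymptotics. The limit of $Q_\n/\prod_j\Phi_{\n,j}$ has no zeros, by Hurwitz's theorem. The Cauchy integral of $\log(Q_\n/\prod_j\Phi_{\n,j})$ over a contour around $\Delta_j$ recovers $\log(Q_{\n,j}/\Phi_{\n,j})$. So each of the latter functions converges off $\Delta_j$, and $k_{\n,i}$ converges uniformly on $\Delta_i$. If all the sequences with a given direction have strong asymptotics, then the limits do not depend on the sequence, since two sequences can be interlaced.

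\subsection{Proofs of (a) and (b)}

Consider a sequence with direction $\cc\in\Sigma^\circ$ along which $k_{\n,i}$ is bounded and $\kappa_{\n,i}$ is bounded away from zero. Use $q=T_F$ in \eqref{extremal}, where $F$ is a polynomial test function with $F(0)=1$. By \eqref{mass}, the integrals $\int|F|^2d\mu^\circ$ are bounded away from zero over all such $F$. Szeg\H{o}'s theorem \cite[Section~2.3]{S}, applied to $|1-\zeta^2|^{24}\mu^\circ$, identifies their infimum as
\[
\exp\int\gamma_{i,J}\,d\omega_J,\qquad J=J_{\cc,i}.
\]
Hence $\E_i(J_{\cc,i})<\infty$. This proves (a).

Now let all the sequences with direction $\cc\in\Sigma^\circ$ have strong asymptotics, with limits $k_i$ and $\kappa_i>0$. For each small $\epsilon>0$ there is a neighborhood $\mathcal N$ of $\cc$ such that $k_{\n,i}$ and $\kappa_{\n,i}$ are within $\epsilon$ of $k_i$ and $\kappa_i$ whenever $\n/|\n|\in\mathcal N$ and $|\n|$ is large. By the previous paragraph, $\E_i(J_{\cp,i})<\infty$ for all $\cp\in\mathcal N$.

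Apply case (B) of Theorem~\ref{thm:main} in the direction $\cp$. By \eqref{asymp} and \eqref{kappa},
\[
\int(\gamma_{i,J}+k_i)\,d\omega_J=\log(\kappa_i/2)+O(\epsilon),\qquad J=J_{\cp,i}.
\]
The integral of $k_i+\log(\pi|w_J|)+\log^+\mu_i'$ against $\omega_J$ is continuous in $J$, because $\log^+\mu_i'\in L^3(\Delta_i)$. So $\E_i(J_{\cp,i})$ is continuous at $\cp=\cc$. This proves (b).

\subsection{Proof of (c)}

Assume that every ray sequence has strong asymptotics. For a non-degenerate $I=[\alpha,\beta]\in\mathcal I_i$, let $\cc(I)$ be the direction with $z_{i-1}=\alpha$ (if $i>1$), $z_i=\beta$ (if $i<p$), and the other $z_k$ fixed in $(b_k,a_{k+1})$. Then $J_{\cc(I),i}=I$, and $\cc(I)$ is continuous in $I$ by Lemma~\ref{lem:cells}. By (b), $\E_i$ is finite and continuous at every non-degenerate member of $\mathcal I_i$. In particular, $\E_i(\Delta_i)<\infty$. It remains to show that $\E_i(I)\to0$ as $|I|\to0$ in $\mathcal I_i$.

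Put $L:=\log^-\mu_i'$ and write $\E_i(I)=E^+(I)+E^-(I)$, where
\[
E^+(I):=\frac1\pi\int_IL(t)\sqrt{\frac{t-\alpha}{\beta-t}}\,dt,\qquad E^-(I):=\frac1\pi\int_IL(t)\sqrt{\frac{\beta-t}{t-\alpha}}\,dt.
\]
We first prove that
\begin{equation}
\label{balance}
E^+(I)-E^-(I)=2\int(t-x_I)L\,d\omega_I\to0\qquad\text{as }|I|\to0,\quad I\in\mathcal I_i.
\end{equation}
Let $|I_l|\to0$. We may assume that $\cc^{\,l}:=\cc(I_l)$ tends to some $\cc$, and then $c_i=0$. Along a sequence with direction $\cc$ and $n_i=1$, Proposition~\ref{prop:model2} gives $Q_{\n,i}/\Phi_{\n,i}\to1$. So this holds along every sequence with direction $\cc$.

Choose multi-indices $\n^l$ as in the proof of Corollary~\ref{cor:uniform}. This is possible by case (B) of Theorem~\ref{thm:main}. They form a sequence with direction $\cc$. Hence each $\log S_{\cc^{\,l},j}$ converges off $\Delta_j$, and the limit for $j=i$ is zero. The coefficient of $1/z$ in $\log S_{\cc^{\,l},i}$ equals
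\[
-\frac12\int(t-x_I)\Big(\gamma_{i,I}+\sum_{j\neq i}\log S_{\cc^{\,l},j}\Big)d\omega_I,\qquad I=I_l.
\]
The term $\log(\pi|w_I|)$ of $\gamma_{i,I}$ contributes nothing, by symmetry. The bounded sum and the term $\log^+\mu_i'\in L^3$ contribute $o(1)$. This proves \eqref{balance}.

Let $i<p$; the case $i=p$ is symmetric to $i=1$. Given $I=[\alpha,\beta]\in\mathcal I_i$ of small length $\delta$, we choose $I'=[\alpha',\beta]\in\mathcal I_i$ with $\alpha-\delta\leq\alpha'\leq\alpha$ and $E^-(I')=o(1)$. If $\alpha-\delta<a_i$, take $\alpha'=a_i$ and use the finiteness of $\E_i(\Delta_i)$. Otherwise such an $\alpha'$ exists because
\[
\frac1\delta\int_{\alpha-\delta}^\alpha E^-([\alpha',\beta])\,d\alpha'\leq C\int_{\alpha-\delta}^\beta L\,dt=o(1).
\]
By \eqref{balance} for $I'$, we get $E^+(I)\leq E^+(I')=o(1)$. By \eqref{balance} for $I$, we then get $E^-(I)=o(1)$. This proves (c).

\subsection{Proof of (d)}

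By symmetry, we may assume that the right endpoint $\beta_*$ of $J_{\cc,i}$ is less than $b_i$. Then $z_i=\beta_*$ by \eqref{ends}. Let $\mu_j$ be the Lebesgue measure on $\Delta_j$ for $j\neq i$. Let $\mu_i$ have density $1$ on $[a_i,\beta_*]$ and density $\exp\{-(x-\beta_*)^{-3/4}\}$ on $(\beta_*,b_i]$. These measures satisfy the required Szeg\H{o} conditions.

Fix $M>0$. For each large $N$, replace $z_i$ by $\beta_*+MN^{-1/2}$ and keep the other $z_k$. Choose $\n$, with $|\n|=N$, within distance $O(1)$ of $N$ times the resulting direction. Lemma~\ref{lem:cells} gives $\n=N\cc+O(N^{1/2})$. By Proposition~\ref{prop:geom}, the right endpoint of $J=J_{\n,i}$ is
\[
\beta=\beta_*+(M+o(1))N^{-1/2}.
\]

Consider the data \eqref{data}, and mark with a tilde the objects obtained when $\Delta_i$ is replaced by $[a_i,\beta_*]$. It follows from \eqref{defect}, \eqref{convex}, and \eqref{window} that
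\[
c_0N\,\mathsf d(\widetilde J,J)^2\leq\widetilde\ell-\ell\leq\LL(J_{\cc,i})-\ell=O(1),
\]
where $c_0$ does not depend on $M$. Thus $\widetilde\ell-\ell\geq c_0M^2+o(1)$ and $\mathsf d(\widetilde J,J)=O(N^{-1/2})$.

By \eqref{psi}, $\widetilde\psi-\psi=O(N^{1/2})$ and $\psi'=O(N)$ on $\Delta_i$. By Lemma~\ref{lem:psi}, $\psi(\beta)=0$ and $\psi(x)\leq-\epsilon N(x-\beta)$ for $x\geq\beta$. So, for $x=\widetilde\beta+s\in\Delta_i$ with $s\geq0$, we have $\widetilde\psi(x)\leq CN^{1/2}-\epsilon Ns$. Integrating \eqref{dU}, and adjusting the constants, we get
\[
\widetilde U(x)\geq-CN^{1/2}s^{1/2}+\epsilon Ns^{3/2}.
\]
Hence $\widetilde U\geq-CN^{1/4}$ on $\Delta_i$, and $\widetilde U$ can be negative only on an interval $(\beta_*,\beta_*+CN^{-1/2})$. On that interval $\log\mu_i'\leq-\epsilon N^{3/8}$. Therefore $e^{-\widetilde U}\mu_i'\leq1$ on $\Delta_i$ for all large $N$.

Use $q=\widetilde T_F$ with $F(\zeta)=(1-\zeta^2)^{12}$ in \eqref{extremal}. By \eqref{trial},
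\[
\kappa_{\n,i}\leq C_1e^{\max k_{\n,i}}e^{\ell-\widetilde\ell}\int e^{-\widetilde U}d\mu_i\leq C_1|\Delta_i|\exp\big\{\max k_{\n,i}-c_0M^2+o(1)\big\},
\]
where $C_1$ does not depend on $M$.

Interlace our sequence with a sequence as in (B). If the result had strong asymptotics, then $k_{\n,i}$ and $\kappa_{\n,i}$ would tend to the limits given by Theorem~\ref{thm:main}. These limits do not depend on $M$, and the second one is positive. For large $M$ this contradicts the last estimate, which proves (d). \qed

\end{document}
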